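\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Classification of pluricanonical cyclic coverings]
{Deformation and diffeomorphism types of numerically pluricanonical
cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $d$-sheeted cyclic coverings of a Miyaoka--Yau surface $X$
branched along smooth curves numerically equivalent to $dmK_X$: up to
deformation for all $d$ and $m$, and up to diffeomorphism for all $d$ and
$m\ge 12$. Apart from the symmetries of $X$, the deformation type remembers
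the whole torsion class of the covering, while the diffeomorphism type
remembers it exactly modulo an explicit subgroup depending on $d$. This gives
diffeomorphic surfaces that are deformation equivalent neither to each other
nor to each other's complex conjugates.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Miyaoka--Yau surface, that is, a smooth compact quotient of the
complex $2$-ball. Fix integers $d\ge2$ and $m\ge1$. Take a line bundle $L$
numerically equivalent to $mK_X$ (we write $L\equiv mK_X$) and a section $b$
of $L^d$ with smooth zero curve. The equation $w^d=b$ defines a smooth surface
$Y$ in the total space of $L$. Following Kharlamov and Kulikov \cite{KK}, we
call $f:Y\to X$ a {\it numerically $(d,m)$-canonical cyclic covering}. Its
{\it torsion class} is
$$\alpha=c_1(L)-m\,c_1(K_X)\in\Tor(X),$$
where $\Tor(X)$ is the torsion subgroup of $H^2(X,\ZZ)$. We write $\Tor_n(X)$
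for the subgroup killed by $n$, and $\Kl(X)$ for the group of holomorphic and
anti-holomorphic automorphisms of $X$. This group acts on $\Tor(X)$ by
$\alpha\mapsto\alpha^\psi=\pm\psi^*\alpha$, with the minus sign when $\psi$ is
anti-holomorphic.

The Chern numbers and the fundamental group of $Y$ do not depend on $\alpha$,
so one asks how much of $\alpha$ the surface $Y$ remembers. Kharlamov and
Kulikov proved that the torsion classes of diffeomorphic coverings lie in one
$\Kl(X)$-orbit, and those of deformation equivalent coverings in one
$\Aut(X)$-orbit, under the following hypothesis: $d=2$, or the two classes
have the same order and this order is prime to $d-1$ \cite[Theorem 4]{KK}.
The hypothesis arises because the canonical class of $Y$ detects only
$(d-1)\alpha$. For $d=2$ they also described all deformations of $Y$
\cite[Theorem 6]{KK}. We determine what happens without these restrictions.
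There are three results.

First, for all $d$ and $m$ we describe the connected component of the moduli
space that contains $Y$. It is irreducible if $q(X)=0$. If $q(X)>0$, its
irreducible components correspond to the ordered factorizations of $d$
(Theorem \ref{component}).

Second, for all $d$ and $m$, two coverings are deformation equivalent if and
only if their torsion classes lie in one $\Aut(X)$-orbit (Theorem \ref{def}).

Third, and this is the main result, the hypothesis cannot be dropped for
diffeomorphisms, and we find the statement that replaces it. Put
\begin{equation}\label{Lambda}
\Lambda_d(X)=\begin{cases}
2\Tor_{d-1}(X)&\text{if } d\not\equiv1\pmod 8,\\
\Tor_{(d-1)/2}(X)&\text{if } d\equiv1\pmod 8.
\end{cases}
\end{equation}
{\it For every $d$ and every $m\ge12$, two coverings are diffeomorphic if and
only if their torsion classes lie in one $\Kl(X)$-orbit in
$\Tor(X)/\Lambda_d(X)$} (Theorem \ref{diff}). The condition is necessary for
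every $m$, and for $d\equiv1,3,7\pmod8$ it is sufficient as soon as $m\ge2$.
We do not prove sufficiency for the remaining small values of $m$.

Diffeomorphic surfaces that are not deformation equivalent were first found
by Manetti \cite{Ma}. Further examples come from complex conjugation
\cite{KK1,Ca,KK}, from bidouble coverings of the quadric \cite{CW} and,
recently, from Horikawa surfaces \cite{AK}. Our diffeomorphisms come from a
pencil with two multiple members, and the construction works over any
projective surface (Proposition \ref{twist}). As in the work of Catanese and
Wajnryb \cite{CW}, a change of gluing is absorbed by the monodromy of a
Lefschetz fibration. The monodromy we need is supplied by a theorem of
Portilla Cuadrado and Salter \cite{PS}.

Small deformations of cyclic coverings were studied in \cite{We,FP}. The
towers of Section \ref{s1} are iterated univariate coverings in the sense of
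Catanese and Lee \cite{CL}, who obtained such coverings as limits of
hypersurface embeddings. The second half of Proposition \ref{family} is an
analogue of their theorem. We prove it with the approximate roots of
Abhyankar and Moh \cite{AM}.

\section{Towers of coverings}\label{s1}

In this section $X$ is any smooth projective surface, and
$\lambda\in H^2(X,\ZZ)$ is the class of an ample line bundle. Let
$\mathbf d=(d_1,\dots,d_r)$ be integers $d_i\ge2$ with product $d$, and put
$e_i=d_1\cdots d_{i-1}$. A {\it tower of class $\lambda$ and type $\mathbf d$}
is a composition $f:Y=Y_r\to\dots\to Y_0=X$ of the following form. There are
line bundles $L_i$ on $X$ with $c_1(L_i)=e_i\lambda$, and $Y_i$ is given, in
the total space of the pull-back of $L_i$ to $Y_{i-1}$, by
\begin{equation}\label{tower}
Q_i=z_i^{d_i}+\sum_{j=2}^{d_i}c_{ij}z_i^{d_i-j}=0,\qquad
c_{ij}\in H^0(Y_{i-1},L_i^j).
\end{equation}

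Each $j$ with $0\le j<d$ is uniquely a sum $\sum a_ie_i$ with $0\le a_i<d_i$.
The monomial $\prod z_i^{a_i}$ spans a line subbundle $N_j$ of $f_*\OO_Y$, and
$$f_*\OO_Y=N_0\oplus\dots\oplus N_{d-1},\qquad c_1(N_j)=-j\lambda .$$
The subbundles $F_j=N_0\oplus\dots\oplus N_j$ form the Harder--Narasimhan
filtration. The associated graded algebra is locally
$\OO_X[z_1,\dots,z_r]/(z_1^{d_1},\dots,z_r^{d_r})$. Also, $N_{e_i}$ consists
of the elements of $F_{e_i}$ with zero trace over the subalgebra $F_{e_i-1}$.
Hence {\it the map $f$ determines $\lambda$, $\mathbf d$, the bundles $L_i$,
and the coordinates $z_i$ up to constant factors.}

\begin{prop}\label{family}
Let $T$ be a smooth connected algebraic curve, and let
$\mathcal Y\to X\times T$ be a finite flat morphism such that all fibres $Y_t$
are integral. If one of the maps $Y_t\to X$ is a tower of class $\lambda$,
then all of them are. If the type of a member differs from that of the general
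member, then its line bundles satisfy $L_{i+1}\simeq L_i^{d_i}$ for some $i$.
\end{prop}

\begin{proof}
Towers make sense over any algebraically closed extension of $\CC$, the
condition on $c_1(L_i)$ prescribing a component of the Picard scheme. Being a
tower is unaffected by enlarging this field. So it suffices to compare the
special fibre and the geometric generic fibre over $R=\CC[[t]]$. Let
$\mathcal A$ be the locally free algebra on $X_R$ that defines the family.

{\it From the special fibre to the generic one.} The obstructions to lifting
the flag $(F_j)$ to $\mathcal A$ lie in
$\bigoplus_{i<j}H^1(X,N_i^{-1}\otimes N_j)$, which is zero by Kodaira
vanishing. So there is a lifted flag $(\mathcal F_j)$, with invertible
quotients $\mathcal N_j$. Since anti-ample line bundles have no sections,
$\mathcal F_0=\OO$ and $\mathcal F_i\mathcal F_j\subset\mathcal F_{i+j}$. Let
$z_i\in\mathcal F_{e_i}$ lift a local generator of $\mathcal N_{e_i}$. The
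monomials with exponents $a_i<d_i$ generate the respective $\mathcal N_j$,
because they do so on the special fibre.

On the generic fibre, the multiplication map
$\mathcal N_{e_i}^{d_i}\to\mathcal N_{e_{i+1}}$ is zero or an isomorphism,
since the two bundles are numerically equivalent. Whenever it is an
isomorphism, discard $z_{i+1}$ and replace $d_i,d_{i+1}$ by their product. In
the new notation, $z_i^{d_i}\in\mathcal F_{e_{i+1}-1}$ for all $i$. By
induction, $\mathcal F_{e_{i+1}-1}$ is a subalgebra, free over
$\mathcal F_{e_i-1}$ with basis $1,z_i,\dots,z_i^{d_i-1}$. There is a unique
choice of the lift $z_i$ with zero trace over $\mathcal F_{e_i-1}$. These
lifts glue and give equations \eqref{tower} with $L_i=\mathcal N_{e_i}^{-1}$.

{\it From the generic fibre to the special one.} We replace $t$ by a root of
$t$ whenever convenient; this does not change the special fibre. Thus the
generic tower is defined over $\CC((t))$, and its bundles $L_i$ extend to
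$X_R$. Let $\mathcal A_i$ be the intersection of $\mathcal A$ with the algebra
of its $i$-th floor. Then $\mathcal A_i/t\subset\mathcal A/t$ is a sheaf of
domains. We show that $\mathcal A_i/t$ is obtained from $\mathcal A_{i-1}/t$
by steps of the form \eqref{tower}, of some degrees $h_1,h_2,\dots$, with line
bundles $L_i,L_i^{h_1},L_i^{h_1h_2},\dots$. This will complete the proof of
both assertions.

Take an affine open subset of $X_R$ that meets the special fibre and
trivializes $L_i$. Let $B\subset A$ be the rings of sections of
$\mathcal A_{i-1}\subset\mathcal A_i$. Then $A[1/t]=B[1/t][z]/(P)$, where $P$
is monic of degree $n=d_i$, has no term of degree $n-1$, and is not a proper
power. For $\ell\mid n$, let $P_\ell$ be the unique monic polynomial of degree
$\ell$ with $\deg(P-P_\ell^{n/\ell})<n-\ell$.

We construct inductively a proper divisor $\ell$ of $n$, an element
$y=t^{-\rho}P_\ell$, and a free $B$-module $V\subset B[1/t][z]$. The module
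$V$ has a basis of polynomials of degrees $0,\dots,\ell-1$ whose leading
coefficients are powers of $t$, and we require:
\begin{itemize}
\item[(i)] $C=\bigoplus_{j\ge0}Vy^j$ is a subring, and $C/tC=D[y]$, where
$D=V/tV$ is a domain;
\item[(ii)] $\widetilde P=t^{-\rho n/\ell}P$ equals
$y^{n/\ell}+\sum_{j\ge2}c_jy^{n/\ell-j}$, where the $c_j$ lie in $V$ and not
all of them lie in $tV$.
\end{itemize}
We start with $\ell=1$, $V=B$, and the exponent $\rho$ dictated by (ii).

Given these data, $C/(\widetilde P)$ is a finite free $B$-module and a subring
of $A[1/t]$. Since $A/tA$ is reduced, $A$ is integrally closed in $A[1/t]$, so
$C/(\widetilde P)\subset A$. Let $\overline P$ be the reduction of
$\widetilde P$ modulo $t$. By lying over, the spectrum of $D[y]/(\overline P)$
is an image of that of $A/tA$, so it is irreducible. Hence
$\overline P=\overline Q^{\,g}$, with $\overline Q$ monic and irreducible over
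the fraction field of $D$. The coefficients of $\overline Q$ are polynomials
over $\mathbb Q$ in those of $\overline P$, so they lie in $D$. By (ii), the
second coefficient of $\overline Q$ vanishes and $h=\deg\overline Q\ge2$. The
domain $D'=D[y]/(\overline Q)$ is the next floor of the special tower.

If $g=1$, then $C/(\widetilde P)$ is reduced modulo $t$. It is therefore
integrally closed in $A[1/t]$ and equals $A$, and we are done.

If $g>1$, put $V'=\bigoplus_{j<h}Vy^j$ and lift $\overline Q$ to
$Q\in y^h+V'$. Division by $Q$ gives $C=\bigoplus_jV'Q^j$ and
$$\widetilde P=Q^g+c'_1Q^{g-1}+\dots+c'_g,\qquad c'_j\in tV'.$$
If $c_1'\ne0$, replacing $Q$ by $Q+c'_1/g$ lowers the degree of $c'_1$ in $z$.
So we may assume that $c'_1=0$, and then $Q=t^{-\rho h}P_{\ell h}$. Put
$\mu=\min_j\operatorname{ord}_t(c'_j)/j$. This number is positive and finite,
and we may assume it is an integer. Then $\ell h$, $y'=t^{-\mu}Q$ and $V'$
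satisfy (ii). They satisfy (i), with the domain $D'$, because for degree
reasons $V'V'\subset V'+V'Q=V'+t^\mu V'y'$.

The process terminates since $\ell$ increases. The degrees $h$ and the
exponents of $t$ can be read at the generic point of the special fibre, and
the polynomials $P_\ell$ are unique. Hence the local constructions glue, and
$y$ is a section of the pull-back of $L_i^\ell$.
\end{proof}

\section{Deformation types of coverings of Miyaoka--Yau surfaces}

Let $X$ be a Miyaoka--Yau surface. It is aspherical and contains no rational
curves, the bundles $K_X$ and $\Omega^1_X$ are ample, $K_X^2\ge9$, and
$H^1(X,T_X)=0$ \cite{CV}. By Reider's theorem \cite{Re}, a line bundle
numerically equivalent to $nK_X$ is globally generated for $n\ge2$ and very
ample for $n\ge4$. In particular, every torsion class occurs for every $d$ and
$m$. A numerically $(d,m)$-canonical cyclic covering induces an isomorphism of
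fundamental groups \cite[Proposition 1]{KK}. We use rigidity in the same way
as \cite{KK}.

\begin{lem}\label{mostow}
Let $f_i:Y_i\to X_i$, $i=1,2$, be finite morphisms of normal surfaces onto
Miyaoka--Yau surfaces, inducing isomorphisms of fundamental groups. For any
homeomorphism $\varphi:Y_1\to Y_2$ there is a holomorphic or anti-holomorphic
isomorphism $\psi:X_1\to X_2$ such that $f_2\varphi$ is homotopic to
$\psi f_1$. If $\varphi$ is holomorphic, then so is $\psi$, and
$f_2\varphi=\psi f_1$.
\end{lem}

\begin{proof}
The first assertion follows from Mostow rigidity \cite{Mos} and asphericity.
If $\varphi$ is holomorphic, then $f_1^*\psi^*c_1(K_{X_2})$ is an ample class,
so $\psi$ is holomorphic. On a resolution of $Y_1$, the two maps are then
homotopic surjective harmonic maps to a negatively curved manifold. Hence they
coincide \cite{Ha}.
\end{proof}

\begin{thm}\label{component}
Let $Y\to X$ be a numerically $(d,m)$-canonical cyclic covering of a
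Miyaoka--Yau surface, defined by a line bundle $L$. Let $M$ be the connected
component of the moduli space that contains $Y$. The canonical models of the
surfaces in $M$ are exactly the towers over $X$ of degree $d$ and class
$\lambda=c_1(L)$ with at most ADE singularities.

The towers of type $\mathbf d=(d_1,\dots,d_r)$ form an irreducible subset
$M_{\mathbf d}\subset M$ of dimension
$$r\,(q(X)-1)+(d-1)\chi(\OO_X)+\frac{K_X^2}{2}\sum_{n=2}^d nm(nm-1).$$
If $q(X)=0$, then $M$ is the closure of $M_{(d)}$ and is unirational. If
$q(X)>0$, the closures of the $M_{\mathbf d}$ are pairwise distinct and are
the irreducible components of $M$.
\end{thm}

\begin{proof}
The coefficient $c_{ij}$ in \eqref{tower} lies in
$\bigoplus_{s<e_i}H^0(X,L_i^j\otimes N_s)$. These line bundles have classes
$n\lambda$, where $n=je_i-s$ runs exactly once through $2,\dots,d$. They have
no higher cohomology, by Kodaira vanishing. So the towers of type $\mathbf d$
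are parametrized by a vector bundle of rank $\sum_{n=2}^d\chi(L^n)$ over a
product of $r$ components of $\Pic(X)$. Let $U_{\mathbf d}$ be the open subset
where the singularities are at most ADE. It meets every fibre, because the
equations $z_i^{d_i}=b_i$ with general $b_i\in H^0(X,L_i^{d_i})$ define a
smooth surface. For a tower $f:Z\to X$ in $U_{\mathbf d}$, adjunction gives
\begin{equation}\label{can}
K_Z=f^*\Bigl(K_X+\sum(d_i-1)L_i\Bigr)\equiv(1+(d-1)m)f^*K_X .
\end{equation}
So $Z$ is a canonical model.

If $L_{i+1}\simeq L_i^{d_i}$ for all $i$, consider the equations
$Q_i=\tau z_{i+1}$ for $i<r$, and $Q_r=0$. They define a flat family of
coverings of $X$. For $\tau\ne0$, eliminating $z_2,\dots,z_r$ leaves one monic
equation of degree $d$ in $z_1$, that is, a tower of type $(d)$. Hence every
$U_{\mathbf d}$ maps into $M$, and all these towers induce isomorphisms of
fundamental groups. If $q(X)=0$, the condition on the $L_i$ always holds, so
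every $M_{\mathbf d}$ lies in the closure of the unirational set $M_{(d)}$.

Conversely, let $\mathcal Y\to T$ be a family of canonical models over a
smooth connected curve, with one fibre a tower $f:Z\to X$ as above. We have
$$H^1(Z,f^*T_X)=\bigoplus_jH^1(X,T_X\otimes N_j)=0 .$$
Indeed, for $j>0$ the summand is dual to
$H^1(X,K_X\otimes\Omega_X^1\otimes N_j^{-1})$. Since $N_j^{-1}$ is the product
of $\det\Omega^1_X$ and a nef bundle, this group is zero by Griffiths
vanishing \cite[\S7.3]{La}. Hence the relative scheme of morphisms to $X$ is
smooth over $T$ at $f$. After a finite base change, $f$ thus extends to a
rational map $\mathcal Y\dashrightarrow X$ that is regular near $Z$.

As $X$ has no rational curves, this map is regular on the simultaneous
resolutions of the family, which exist locally after base change, and it
contracts the $(-2)$-curves. So it is a morphism. The numerical relation
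\eqref{can} persists in all fibres, so $\mathcal Y\to X\times T$ is finite. It
is flat because $\mathcal Y$ is Cohen--Macaulay. By Proposition \ref{family},
all fibres are towers of class $\lambda$. Any two points of $M$ are joined by
a chain of such families, which proves the first assertion.

By Lemma \ref{mostow}, two tower maps of the same surface differ by an element
of the finite group $\Aut(X)$. Hence the $M_{\mathbf d}$ are disjoint, and the
fibres of $U_{\mathbf d}\to M_{\mathbf d}$ are finite unions of orbits of the
group $(\CC^*)^r$ rescaling the $z_i$. The stabilizers are finite since
$Q_i\ne z_i^{d_i}$. This gives the dimension. Finally, if $q(X)>0$, a general
tower of type $\mathbf d$ satisfies no relation $L_{i+1}\simeq L_i^{d_i}$. By
Proposition \ref{family}, it is not a limit of towers of another type.
\end{proof}

\begin{thm}\label{def}
Let $Y_i\to X_i$, $i=1,2$, be numerically $(d,m)$-canonical cyclic coverings
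of Miyaoka--Yau surfaces, with torsion classes $\alpha_i$. Then $Y_1$ and
$Y_2$ are deformation equivalent if and only if there is a biholomorphic map
$\psi:X_1\to X_2$ with $\psi^*\alpha_2=\alpha_1$.
\end{thm}

\begin{proof}
Sufficiency is contained in Theorem \ref{component}. Suppose that $Y_2$ is a
deformation of $Y_1$. Then $Y_2$ is a tower over $X_1$ of class
$mc_1(K_{X_1})+\alpha_1$, and also a tower over $X_2$ of class
$mc_1(K_{X_2})+\alpha_2$. By Lemma \ref{mostow}, the two maps differ by a
biholomorphic map $\psi$. The class of a tower is determined by its map, so
$\psi^*\alpha_2=\alpha_1$.
\end{proof}

The conjugate covering $\overline Y\to\overline X$ has torsion class
$-\alpha$. We therefore obtain the following.

\begin{cor}\label{conj}
For all $d\ge2$ and $m\ge1$, the deformation types of numerically
$(d,m)$-canonical cyclic coverings of $X$ correspond bijectively to the orbits
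of $\Aut(X)$ on $\Tor(X)$. A covering with torsion class $\alpha$ is
deformation equivalent to its complex conjugate if and only if
$\psi^*\alpha=-\alpha$ for some anti-holomorphic automorphism $\psi$ of $X$.
\qed
\end{cor}

\section{Twisting a cyclic covering by a torsion line bundle}

In this section $X$ is any smooth projective surface and $d\ge4$. We fix
$k\in\{1,2\}$, allowing $k=1$ only if $d\equiv1,3,7\pmod8$, and put
$$\nu=k(d-1)/2 .$$
For a globally generated line bundle $L$, let $Y(L)$ denote the smooth
$4$-manifold $w^d=b$, where $b\in H^0(X,L^d)$ is general.

\begin{prop}\label{twist}
Let $G$ be a line bundle with $G^\nu\simeq\OO_X$. Then $Y(L)$ and
$Y(L\otimes G^k)$ are diffeomorphic in each of the following cases:
\begin{itemize}
\item[(a)] $L=\mathcal A\otimes H^k$ with $H=\mathcal A\otimes\mathcal C$,
where $\mathcal A$ and $\mathcal C$ are ample and globally generated,
$c_1(\mathcal A)^2\ge2$, and $H$ and $H\otimes G$ are very ample;
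\item[(b)] $L=H^k$, where $H$ and $H\otimes G$ are ample and globally
generated.
\end{itemize}
\end{prop}

The plan is to concentrate the branch curve near a curve $\Gamma\in|H|$, and
then to move the branching to a curve $\Gamma'\in|H\otimes G|$ through the
pencil spanned by $\nu\Gamma$ and $\nu\Gamma'$. This is possible if the
covering of a disc transversal to $\Gamma$ is invariant under rotation through
$2\pi/\nu$. The first two lemmas produce such a symmetry.

A {\it framing} of an oriented real surface is an oriented trivialization of
its tangent bundle. A nowhere vanishing $(1,0)$-form defines one. We use two
known results.

\smallskip
(K) \cite{Ka} {\it Take two framings of a compact connected surface with
boundary, of genus at least $2$. Suppose that their rotation numbers along
each boundary circle are equal and odd, and that their Arf invariants are
equal. Then a diffeomorphism fixing the boundary takes one to a framing
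homotopic to the other.}

\smallskip
(PS) \cite[Theorem A]{PS} {\it Take an isolated plane curve singularity, not
of type $A_n$ or $D_n$, whose Milnor fibre has genus at least $5$. The
monodromy group of a Morsification consists of all mapping classes of the
Milnor fibre that preserve the Hamiltonian framing up to homotopy relative to
the boundary.}

\smallskip
Let $\Sigma$ be the smooth projective curve $w^d=z^{dk}-1$, with the map
$\pi_0=z$ to $\PP^1$ and the form $\xi=dz/w^{d-1}$. Let $E$ be an elliptic
curve, and let $v:E\to\PP^1$ be a map of degree $d$ unramified over $0$ and
$\infty$. The curve
$$\Sigma_1=\{(z,e)\in\PP^1\times E\mid z^\nu=v(e)\}$$
is smooth and connected, and $\pi_1=z$ has degree $d$ on it. Choose a closed
disc $D\subset\CC^*$ whose interior contains all branch points of $\pi_0$ and
$\pi_1$. Choose $R$ with $D\subset\{2/R<|z|<R/2\}$, and put
$\Omega=\{1/R\le|z|\le R\}$ and $\Sigma_\Omega=\pi_0^{-1}(\Omega)$.

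\begin{lem}\label{arf}
There is an orientation preserving identification $\Sigma=\Sigma_1$ with the
following properties. The sets $\pi_0^{-1}(D)$ and $\pi_1^{-1}(D)$ coincide,
and $\pi_0=\pi_1$ outside them. The framing $\xi$ of $\Sigma_\Omega$ is
homotopic to $\pi_1^{1-\nu}\omega$, where $\omega$ is the pull-back of a
nowhere vanishing smooth $(1,0)$-form on $E$.
\end{lem}

\begin{proof}
Take $\omega=\kappa\omega_E$, where $\omega_E\ne0$ is holomorphic and
$\kappa:E\to S^1$ is smooth. Each of the forms $\xi$ and
$\pi_1^{1-\nu}\omega$ has zeros of order $2\nu-2$ at the $d$ points over
$\infty$, and no other zeros or poles. So the two curves have the same genus,
which is greater than $2$. Both coverings are trivial over the disc
$\PP^1\setminus D$; identify them there. The two framings over $D$ then have
equal odd rotation numbers along the boundary. The preimage of $\CC$ retracts
onto that of $D$. So, by (K), it remains to make the Arf invariants equal.

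The Arf invariant is the parity of $h^0$ of the corresponding theta
characteristic \cite{At,Jo}. For $\xi$ this is $\pi_0^*\OO(\nu-1)$. Since
$\pi_{0*}\OO_\Sigma=\bigoplus_{i=0}^{d-1}\OO(-ki)$, we get
\begin{equation}\label{h0}
h^0=\sum_{i\ge0}\max(0,\nu-ki).
\end{equation}
For the second form it is $\pi_1^*\OO(\nu-1)\otimes\eta$, where $\eta$ is the
$2$-torsion line bundle on $E$ given by the class of $\kappa$ modulo $2$. We
have $v_*\OO_E=\OO\oplus\OO(-1)^{d-2}\oplus\OO(-2)$, and $v_*\eta=\OO(-1)^d$
for non-trivial $\eta$. By base change along $z\mapsto z^\nu$, we get
$h^0=\nu$ for trivial $\eta$ and $h^0=0$ otherwise.

If $\nu$ is odd, both parities are thus available. If $\nu$ is even, then
\eqref{h0} is even as well. This is clear for $k=2$. For $k=1$ the sum is
$\nu(\nu+1)/2$, and $4\mid\nu$ because $d\not\equiv5\pmod8$.
\end{proof}

Fix this identification. Since $D$ is contractible, there is a smooth homotopy
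$\pi_\tau:\Sigma\to\PP^1$, $0\le\tau\le1$, that is constant outside
$\pi_0^{-1}(D)$ and maps this set into $D$. Choose a smooth function
$\vartheta$ on $[1/R,R]$ that vanishes near the ends and equals $2\pi/\nu$ on
$[2/R,R/2]$. Let $\phi$ be the diffeomorphism of $\Sigma_\Omega$ that covers
$z\mapsto e^{i\vartheta(|z|)}z$ with respect to $\pi_1$ and equals the
rotation $(z,e)\mapsto(e^{2\pi i/\nu}z,e)$ over $2/R\le|z|\le R/2$. The
rotation fixes all points over $0$ and $\infty$, so $\phi$ is the identity
near $\partial\Sigma_\Omega$.

\begin{lem}\label{angle}
For every integer $j$, the angle between the framings $\pi_0^j\xi$ and
$\phi^*(\pi_0^j\xi)$ has a continuous real branch on $\Sigma_\Omega$. This
branch takes a single value on all circles over $|z|=1/R$, and a single value
on all circles over $|z|=R$.
\end{lem}

\begin{proof}
The assertion depends only on the homotopy class of the framing, because the
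boundary values stay in $2\pi\ZZ$ during a homotopy. So we may use
$\pi_1^n\omega$, where $n=j+1-\nu$. After a homotopy of the form on $E$, we
may assume that $\omega=z^{\nu}dz/z$ on the collars over $|z|\le2/R$, and
$\omega=z^{-\nu}dz/z$ on those over $|z|\ge R/2$. The rotation preserves
$\omega$, so between the collars the angle is $2\pi n/\nu$. On the collars,
$$\phi^*(z^{n\pm\nu}dz/z)
=e^{i(n\pm\nu)\vartheta}z^{n\pm\nu}(dz/z+i\,d\vartheta).$$
The term $i\,d\vartheta$ is a shear and is removed by a linear homotopy. So
the branch continues as $(n\pm\nu)\vartheta\mp2\pi$, with boundary values
$\mp2\pi$.
\end{proof}

The next lemma is a form of the known fact that a fibre sum is unchanged by
twisting with an element of the monodromy group; compare \cite{CW}.

\begin{lem}\label{reglue}
Let $V$ be a Lefschetz fibration over an annulus, with fibre $T$. Suppose that
it is trivialized compatibly along the boundaries of the fibres and over one
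boundary circle $\ell$ of the annulus. If a diffeomorphism $\chi$ of $T$
represents an element of the monodromy group, then
$\mathrm{id}_\ell\times\chi$ extends to a diffeomorphism of $V$ that is the
identity on the rest of $\partial V$.
\end{lem}

\begin{proof}
Cap off $\ell$ by a disc carrying the trivial fibration. Take a loop with
monodromy $\chi$. Choose an isotopy of the base, fixed near the boundary and
the critical values, that carries the cap along this loop and returns it
pointwise to itself. Lift it by a connection that is trivial along the
boundaries of the fibres. Over the cap we get a family of diffeomorphisms in
the class of $\chi$. It is parametrized by a disc, so a fibrewise isotopy
makes it constant. Now remove the cap.
\end{proof}

Let $\Gamma\subset X$ be a nodal curve with smooth components, and let
$Z\subset\Gamma$ be a finite set containing the nodes. Call a smooth section
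of a line bundle on $X$ {\it positive along $\Gamma$} if it is holomorphic
near each of its zeros on $\Gamma$, and its restriction to $\Gamma$ has only
simple zeros, none of them in $Z$.

\begin{lem}\label{positive}
Two positive sections of an ample line bundle are homotopic through positive
sections. If they have a common zero $p_0$ on a component where the degree is
at least $2$, this zero can be kept fixed.
\end{lem}

\begin{proof}
By moving the zeros, we may assume that the sections agree near them. Their
ratio is then a map $\Gamma\to\CC^*$. Dragging a zero along a loop changes the
class of this map by the image of the loop under
$H_1(\Gamma\setminus Z)\simeq H^1(\Gamma,Z)\to H^1(\Gamma)$. This homomorphism
is onto, so we can make the ratio null-homotopic, and then equal to $1$.
Finally, interpolate linearly between the two sections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
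We treat case (a). In case (b), take for $\Gamma=C$ a general member of $|H|$
and omit everything that concerns the curve $A$ and the point $p_0$.

We use the following convention. Let $b$ be a smooth section of $L^d$ that is
transversal to zero outside finitely many points. Suppose that each of these
is either a positive transversal double point, or an ordinary multiple point
near which $b$ is holomorphic. Perturbing $b$ by small constants near these
points, we get a smooth manifold $w^d=b$, denoted by $Y(b)$. Any other small
holomorphic smoothing of a multiple point gives the same result. The
diffeomorphism type of $Y(b)$ is constant in equisingular families of such
sections, and $Y(b)\simeq Y(L)$ if $b$ is holomorphic.

\smallskip
{\it Step 1. The two branch curves.} Choose general sections $a,a_1$ of
$\mathcal A$ and $c$ of $\mathcal C$. Let $A$ and $C$ be the zero curves of
$a$ and $c$, and let $p_0$ be a common zero of $a$ and $a_1$. Put $s=ac$ and
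$\Gamma=A\cup C$. Choose sections $s_1$ of $H$ and $s',s'_1$ of $H\otimes G$,
general among those vanishing at $p_0$. The zero curve $\Gamma'$ of $s'$ is
smooth and transversal to $\Gamma$; put $P=\Gamma\cap\Gamma'$. An isomorphism
$G^\nu\simeq\OO_X$ defines a norm on $G$ and a rational function
$$h=(s/s')^\nu .$$

Choose a disc $\Delta\subset A$ containing $A\cap(C\cup\Gamma')$ in its
interior. The group $H^2(\Gamma\cup\Gamma',\ZZ)$ has no torsion, so $G$ has a
smooth section $\sigma$ of norm $1$ near $\Gamma\cup\Gamma'$. After a homotopy
of $\sigma$, the circle-valued function $\sigma^\nu$ has the following form on
a closed neighbourhood $N$ of $\Gamma\cup\Gamma'$. There are finitely many
disjoint {\it marked annuli} $S^1\times[0,1]$ in the smooth part of
$\Gamma\cup\Gamma'$, disjoint from $\Delta$. On the normal discs over a marked
annulus, $\sigma^\nu=e^{2\pi i\theta}$, where $\theta$ increases from $0$ to
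$1$ along the second factor. Elsewhere $\sigma^\nu=1$, so that $\sigma$ is
holomorphic there. On $N$ put
$$u=\sigma s/s',\qquad t=\sigma^{-1}s',\qquad t'=\sigma s .$$
Thus $u^\nu=\sigma^\nu h$. Extend $t$ and $t'$ to $X$ by cutting them off in a
slightly larger neighbourhood. They are positive along $\Gamma$ and $\Gamma'$,
respectively, with zeros at $P$. Finally, choose a section $t_A$ of
$\mathcal A$ that is positive along $A$, equals $t/c$ near
$A\setminus\Delta$, and vanishes at $p_0$ but at no other point of $P$. This
is possible because $\mathcal A$ has positive degree on $A$.

Take $\rho_0>0$ small, then $\delta>0$ small, and then $\rho_1$ large. Put
$$g=a^d-(\delta t_A)^d,\qquad
b=g\cdot\bigl((s/\rho_0)^{dk}-t^{dk}\bigr),\qquad
b'=g\cdot\bigl((t'/\rho_1)^{dk}-(s')^{dk}\bigr).$$
The zero set of $g$ consists of $d$ surfaces $C^1$-close to $A$, which meet
one another at the zeros of $t_A|_A$. The second factor of $b$ defines $dk$
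smooth surfaces near $\Gamma$, which meet one another at $P$. Each of these
crosses $A$ transversally at $P\cap A$ and nowhere else. It therefore meets
each of the first $d$ surfaces at $p_0$, and at one positive double point near
each other point of $P\cap A$. The same description holds for $b'$, with
$\Gamma'$ in place of $\Gamma$. We claim that
\begin{equation}\label{models}
Y(b)\simeq Y(L),\qquad Y(b')\simeq Y(L\otimes G^k).
\end{equation}

Apply Lemma \ref{positive}, always keeping the zero $p_0$ fixed. For $b$,
first deform $t_A$ to $a_1$, with the other zeros avoiding $P$. Then deform
$t$ to $s_1$, with the other zeros avoiding those of $a_1$. For $b'$, first
deform $t'$ to $s_1'$, with the other zeros avoiding $\Gamma'\cap\{g=0\}$.
Then deform $t_A$ to $a_1$ as before. Choose the homotopies of $t_A$ and $t$
before $\rho_0$ and $\delta$, and that of $t'$ before $\rho_1$. Then the
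singularities keep the form just described throughout. We obtain equisingular
families ending at holomorphic sections, which proves \eqref{models}.

\smallskip
{\it Step 2. Fibre products.} Around each point of $P$ take a small round ball
in $N$, in holomorphic coordinates $(x,y)$ with $u=x/y$. These balls are fixed
before $\rho_0$. Outside the balls, take a thin tubular neighbourhood $U$ of
$A$ on which $|u|<\rho_0/R$. Let $W$ be the closure of the complement of $U$
and the balls. We take $\delta$ so small that $|a|>\delta|t_A|$ on $W$. Then
$g$ has the $d$-th root $a(1-(\delta t_A/a)^d)^{1/d}$ on $W$.

For $i=0,1$, the part of $W$ where $\rho_i/R\le|h|^{1/\nu}\le\rho_iR$ lies in
$N$, and $u$ is a submersion on it. Over this part form the fibre product of
$u$ and $\rho_i\pi_\tau$. Extend it over the rest of $W$ as a trivial
$d$-sheeted covering, with sheets labelled by $\pi_0^{-1}(0)$ on one side and
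by $\pi_0^{-1}(\infty)$ on the other. Denote the result by $W_{i,\tau}$. These
manifolds form a smooth family in $\tau$. The formulas for $b$ and $b'$ show
that $W_{0,0}$ and $W_{1,0}$ are the parts of $Y(b)$ and $Y(b')$ over $W$.

Let $Q$ be the remaining part of $Y(b)$. For complex $\rho$ with
$|\rho|\ge\rho_0$, consider the fibre product of $u|_{\partial W}$ and
$\rho\pi_\tau$. Over $\partial U$ it is a fixed trivial covering, and on the
spheres $u$ is the Hopf submersion. So these $3$-manifolds form a bundle over
the contractible set of pairs $(\log\rho,\tau)$. Trivialize this bundle, and
use the trivialization to glue $Q$ to any manifold whose boundary is one of
its fibres.

Over $U$ and the balls, the sections $g\cdot((s/\rho)^{dk}-t^{dk})$,
$\rho_0\le\rho\le\rho_1$, form an equisingular family. Indeed, only the slopes
of the lines $x^{dk}=(\rho y)^{dk}$ change, and in a ball centred on $A$ each
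line meets each branch of $\{g=0\}$ once, transversally. For $\rho=\rho_1$ the
section is $\sigma^{-dk}b'$. Hence
\begin{equation}\label{ends}
Y(b)=W_{0,0}\cup Q,\qquad Y(b')\simeq W_{1,0}\cup Q .
\end{equation}

\smallskip
{\it Step 3. Moving through the pencil.} Over a marked annulus in $\Gamma$,
the function $u$ is a coordinate on the normal discs. Over one in $\Gamma'$,
the same is true of $1/u$. So over each marked annulus in $\Gamma$ (for $i=0$)
or in $\Gamma'$ (for $i=1$), the fibre product in $W_{i,\tau}$ is
$S^1\times[0,1]\times\Sigma_\Omega$. Cut along every
$S^1\times\{1\}\times\Sigma_\Omega$ and reglue by $\mathrm{id}\times\phi$.
This gives a smooth family $W^\phi_{i,\tau}$ with unchanged boundaries.

Now put
$$W(\rho)=\{(p,e)\in W\times E\mid h(p)=\rho^\nu v(e)\}.$$
We claim that $W(\rho_i)=W^\phi_{i,1}$. Where $|h|^{1/\nu}$ is outside
$[\rho_i/R,\rho_iR]$, both are trivial coverings, and the labels of their
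sheets correspond under $\Sigma_1\to E$. In the remaining region and away from
the marked annuli we have $h=u^\nu$, so $(u/\rho_i,e)$ is a point of
$\Sigma_1$. This identifies $W(\rho_i)$ with $W_{i,1}$ there. Over a marked
annulus, use instead the point $(e^{-2\pi i\theta/\nu}u/\rho_i,e)$ of
$\Sigma_1$. On the collars, replace the angle $2\pi\theta/\nu$ by
$\theta\,\vartheta(|u|/\rho_i)$, staying on the same sheet. This trivializes
the part of $W(\rho_i)$ over the annulus. The trivialization agrees with the
previous identifications for $\theta=0$ and along $\partial\Sigma_\Omega$, and
differs from them by $\phi$ for $\theta=1$. The claim follows.

The function $h$ has finitely many critical values, and $v$ is unramified over
$0$ and $\infty$. So for $|\rho|\ge\rho_0$, with finitely many exceptions, the
$W(\rho)$ form a smooth proper family. Join $\log\rho_0$ to $\log\rho_1$ by a
path avoiding the exceptions. We get
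\begin{equation}\label{chain}
W^\phi_{0,0}\cup Q\simeq W(\rho_0)\cup Q\simeq W(\rho_1)\cup Q
\simeq W^\phi_{1,0}\cup Q .
\end{equation}

\smallskip
{\it Step 4. Undoing the regluing.} By \eqref{models}, \eqref{ends} and
\eqref{chain}, it remains to show that the regluings by $\phi$ do not change
the diffeomorphism types of $Y(b)$ and $Y(b')$.

Let $\Gamma_*$ be $A$ or $C$ in the case of $Y(b)$, and $\Gamma'$ in the case
of $Y(b')$. If $\Gamma_*=A$, put $n=k+1$ and $p=p_0$. Otherwise put $n=k$ and
choose $p\in C\cap\Gamma'$. Remove from $\Gamma_*$ small discs around the
nodes of $\Gamma$, the points of $P$ and the zeros of $t_A|_A$, except for the
point $p$. Over the remaining connected surface $F$, the projection of a
tubular neighbourhood defines a fibration of a part of our manifold. Away from
$p$, its fibre $T$ is the cyclic covering of a normal disc branched at $dn$
points, that is, a curve $w^d=\prod(x-x_l)$. The homotopy class of the framing
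$dx/w^{d-1}$ of $T$ is preserved by parallel transport.

Near $p$ we take the projection to be $(x,y)\mapsto y$, interchanging $x$ and
$y$ if $\Gamma_*=\Gamma'$. Up to a unit, the branch section there is
$\prod_{l=1}^{dn}(x-x_l(y))$, where the $x_l$ are holomorphic and vanish at
$0$. Smooth it by adding $\varepsilon y$, with $\varepsilon$ small and
general. On the resulting covering, $(x,w)$ are coordinates at the point over
$p$, and $y$ is a unit times $w^d-x^{dn}$. The fibre $y=0$ is the curve
$w^d=x^{dn}$. So a nearby fibre $T$ is, up to collars, the Milnor fibre of
this singularity, and $dx/w^{d-1}$ represents its Hamiltonian framing. The
multiplicity is $d\ge4$, and the genus is $(d-1)(dn-2)/2\ge9$. Morsify the
projection near this point. By (PS), the monodromy over a small disc around
$p$ contains every mapping class of $T$ that preserves the framing relative to
$\partial T$.

Over a marked annulus, $T$ is the union of $\Sigma_\Omega$, an inner piece
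attached along one of the two families of boundary circles of $\Sigma_\Omega$,
and collars attached along the other family. On $\Sigma_\Omega$ the framing of
$T$ is homotopic to $\pi_0^j\xi$. Here $j=0$ for $C$. For $A$ we have $j=1-d$,
since $w$ acquires the factor $(u^d-\delta^d)^{1/d}$. For $\Gamma'$ we have
$j=2\nu-2$, since the coordinates are $1/z$ and $w/z^k$. Extend $\phi$ to $T$
by the identity. The branch of the angle given by Lemma \ref{angle} extends to
$T$ by constants, and it takes a single value on $\partial T$. Subtracting
this value, we see that $\phi$ preserves the framing relative to $\partial T$.

Join a circle $\ell$ along which we reglue to the small disc around $p$, by an
embedded arc in $F$ that avoids the critical values and meets $\ell$ only at
its end. A one-sided neighbourhood of $\ell$, a neighbourhood of the arc, and
the disc together form an annulus. By Lemma \ref{reglue}, applied to this
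annulus and to $\phi^{\pm1}$, regluing along $\ell$ does not change the
diffeomorphism type. We treat the circles one after another. An arc may cross
a circle that has already been reglued; this does no harm, because $\phi$
preserves the framing.
\end{proof}

\section{Diffeomorphism types of coverings of Miyaoka--Yau surfaces}

Recall that $\Lambda_d(X)$ is defined in \eqref{Lambda}. It is zero for $d=2$
and $d=3$.

\begin{thm}\label{diff}
Let $f_i:Y_i\to X$, $i=1,2$, be numerically $(d,m)$-canonical cyclic coverings
of a Miyaoka--Yau surface, with torsion classes $\alpha_i$. If $Y_1$ and $Y_2$
are diffeomorphic, then
\begin{equation}\label{crit}
\alpha_1-\alpha_2^\psi\in\Lambda_d(X)\quad\text{for some }\psi\in\Kl(X).
\end{equation}
Conversely, \eqref{crit} implies that $Y_1$ and $Y_2$ are diffeomorphic if
$m\ge12$, or if $m\ge2$ and $d\equiv1,3,7\pmod8$, or if $\Lambda_d(X)=0$.
\end{thm}

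\begin{proof}
Given $\psi\in\Kl(X)$, we can replace $f_2$ by $\psi^{-1}f_2$, conjugating the
complex structure of $Y_2$ if $\psi$ is anti-holomorphic. This replaces
$\alpha_2$ by $\alpha_2^\psi$ and does not change the smooth manifold.

{\it Necessity.} Let $\varphi:Y_1\to Y_2$ be a diffeomorphism. By Lemma
\ref{mostow} and the preceding remark, we may assume that $f_2\varphi$ is
homotopic to $f_1$. In particular, $\varphi$ preserves orientation. We show
that $\beta=\alpha_1-\alpha_2$ lies in $\Lambda_d(X)$.

The $Y_i$ are minimal surfaces of general type, and
$p_g(Y_i)\ge h^0(K_X+L_i)>0$. So the only $\mathrm{Spin}^c$ structures with
non-zero Seiberg--Witten invariant are the canonical one and its conjugate
\cite[Chapter 7]{Mor}. By \eqref{can}, $\varphi$ preserves the rational
canonical class. It therefore preserves the canonical $\mathrm{Spin}^c$
structure. The map $f_1^*$ is injective on torsion, since $f_1$ induces an
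isomorphism on $H_1$. Comparing canonical classes as in \cite{KK}, we get
\begin{equation}\label{i1}
(d-1)\beta=0 .
\end{equation}

Two further invariants come from Gysin maps. A covering $f:Y\to X$ is the
transversal preimage of the zero section under the fibrewise proper map
$L\to L^d$, $w\mapsto w^d-b$. This map is properly homotopic to
$w\mapsto w^d$. So $f_!(1)$ is the class $\Theta$ for which the pull-back of
the Thom class of $L^d$ under $w\mapsto w^d$ is $\Theta$ times the Thom class
of $L$. This is Bott's cannibalistic class \cite{Bo}. It is natural in $L$, so
it can be computed on a projective space.

In complex $K$-theory, $\Theta=1+L^{-1}+\dots+L^{1-d}$, with first Chern class
$-\binom d2c_1(L)$. The Gysin map depends only on the homotopy class of $f$
and on the $\mathrm{Spin}^c$ structures. Hence
\begin{equation}\label{i2}
\tbinom d2\beta=0 .
\end{equation}

Now let $d=2l+1$ be odd. The square root $L^l$ of $L^d\otimes L^{-1}$ defines
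a spin structure on the stable bundle $TY-f^*TX=f^*(L-L^d)$, and so a class
$f_!(1)\in KO(X)$ of rank $d$. Its complexification is $\sum_{|j|\le l}L^j$.
On a projective space this class has $w_1=0$, and $w_2^2$ is the reduction of
$c_2(\sum L^j)=-(1^2+\dots+l^2)c_1(L)^2$. By naturality,
$$w_1(f_!(1))=0,\qquad w_2(f_!(1))=\tfrac{l(l+1)}2\,c_1(L)\bmod2 .$$
Any other spin structure on $TY-f^*TX$ differs from this one by $f^*\zeta$,
for some $\zeta\in H^1(X,\ZZ/2)$. This change multiplies $f_!(1)$ by the real
line bundle with class $\zeta$, and so makes $w_1$ equal to $d\zeta=\zeta$.
Our spin structure is thus the only one with $w_1(f_!(1))=0$. It is therefore
preserved by $\varphi$ and the homotopy from $f_2\varphi$ to $f_1$. Hence
\begin{equation}\label{i3}
\tfrac{l(l+1)}2\,\beta\in2H^2(X,\ZZ).
\end{equation}

If $d$ is even, \eqref{i1} gives $\beta\in\Tor_{d-1}(X)=2\Tor_{d-1}(X)$. If
$d=2l+1$, then \eqref{i1} and \eqref{i2} give $l\beta=0$. For $4\mid l$ this
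is the assertion. For odd $l$ it is also the assertion, since then
$\Tor_l(X)=2\Tor_{2l}(X)$. For $l\equiv2\pmod4$, condition \eqref{i3} gives
$\beta=2\gamma$, and $(d-1)\gamma=l\beta=0$.

{\it Sufficiency.} We may assume that $\beta=\alpha_1-\alpha_2$ lies in
$\Lambda_d(X)$. By Theorem \ref{def}, it suffices to compare any two coverings
with these torsion classes. In particular, we may assume that $\beta\ne0$, so
that $d\ge4$. Since $\Pic^0(X)$ is divisible, every element of $\Tor_\nu(X)$
is the class of a line bundle $G$ with $G^\nu\simeq\OO_X$.

Suppose that $d\equiv1,3,7\pmod8$ and $m\ge2$. Then $\beta$ is killed by
$\nu=(d-1)/2$. Apply Proposition \ref{twist}(b) with $k=1$, $H=L_2$ and
$c_1(G)=\beta$.

In the remaining case $m\ge12$, and $\beta=2\gamma$ with $\gamma$ killed by
$\nu=d-1$. Write $m=3m_1+2m_2$ with $m_1,m_2\ge2$. Choose line bundles with
$$c_1(\mathcal A)=m_1c_1(K_X)+\alpha_2,\qquad
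c_1(\mathcal C)=m_2c_1(K_X)-\alpha_2,\qquad c_1(G)=\gamma,$$
and $G^\nu\simeq\OO_X$. By Reider's theorem, Proposition \ref{twist}(a)
applies with $k=2$. The bundles $L=\mathcal A^3\otimes\mathcal C^2$ and
$L\otimes G^2$ have torsion classes $\alpha_2$ and $\alpha_1$, as required.
\end{proof}

\begin{cor}
Let $m\ge12$. The diffeomorphism types of numerically $(d,m)$-canonical cyclic
coverings of $X$ correspond bijectively to the orbits of $\Kl(X)$ on
$\Tor(X)/\Lambda_d(X)$. The diffeomorphism type of every such covering
determines its deformation type, up to complex conjugation and among these
coverings, if and only if $\Lambda_d(X)=0$.
\end{cor}

\begin{proof}
Combine Theorems \ref{def} and \ref{diff}. If $0\ne\beta\in\Lambda_d(X)$, the
classes $0$ and $\beta$ give diffeomorphic coverings but lie in different
$\Kl(X)$-orbits in $\Tor(X)$.
\end{proof}

\begin{cor}
Suppose that $\Tor(X)\ne0$, as is the case for every fake projective plane
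\cite{PY}. Let $m\ge2$, and let $d-1$ be divisible by $8|\Tor(X)|$. Then all
numerically $(d,m)$-canonical cyclic coverings of $X$ are diffeomorphic, while
they form $|\Tor(X)/\Aut(X)|\ge2$ deformation types. A covering with non-zero
torsion class is deformation equivalent neither to a covering with zero
torsion class nor to its complex conjugate.
\end{cor}

\begin{proof}
Here $d\equiv1\pmod8$ and $\Lambda_d(X)=\Tor(X)$. Apply Theorems \ref{def}
and \ref{diff}.
\end{proof}

\end{document}
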